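\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\Ht}{\mathbf{H}}

\title[Condensation in critical Cauchy trees]{A short proof of condensation in critical Cauchy Bienaym\'e--Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kortchemski and Richier proved that a large critical Bienaym\'e--Galton--Watson tree with offspring distribution $\mu(k)\sim L(k)/k^2$ has one dominant vertex, whose degree has Cauchy fluctuations, and that its rescaled looptree converges to a circle. We give a short proof that uses no local limit theorem and no local large deviation theorem. Once the largest degree is deleted, the other degrees have an explicit density with respect to an i.i.d.\ sequence, and one exponential Markov inequality shows that this density is uniformly integrable. A first moment bound on the height then gives the convergence of the looptree.
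\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Let $\T_n$ be a Bienaym\'e--Galton--Watson (BGW) tree conditioned to have $n$ vertices. If the offspring distribution is critical and attracted to a stable law of index $\alpha\in(1,2]$, then $\T_n$ rescales to a continuum tree \cite{Ald93,Duq03}. If it is subcritical and regularly varying, then a single vertex has a positive proportion of all vertices as its children \cite{JS11,Jan12,Kor15,KV25}. This is known as condensation.

\subsubsection*{The critical Cauchy case}
Kortchemski and Richier \cite{KR19} discovered that condensation also takes place for critical distributions of index $\alpha=1$, on a scale smaller than $n$. Their results were later used to find the height and width of $\T_n$ \cite{ADK25}. Recently, Baeriswyl and Stufler \cite{BS26} obtained a local limit theorem for the maximal degree. In all these works the conditioning is handled, directly or through \cite{KR19}, by Berger's local large deviation theorem \cite[Theorem 2.4]{Ber19}. Our aim is to prove the main theorem of \cite{KR19} directly.

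\subsection{Looptrees}

Let $\tau$ be a finite plane tree. For each vertex $u$ with children $u1,\dots,uk$, $k\geq1$, draw the closed path $u,u1,\dots,uk,u$, called the \emph{loop} of $u$. The union of these loops is the \emph{looptree} $\Loop(\tau)$ of \cite{CK14}, which we equip with its graph distance. We write $\mathbb S_1$ for the circle of length $1$ with its arc distance, and $s\cdot E$ for the metric space $E$ with distances multiplied by $s$.

\subsection{Framework and scaling constants}

The offspring distribution $\mu$ is fixed, and for some slowly varying function $L$,
\begin{equation}\label{eq:H}
\sum_{k\geq0}k\mu(k)=1\qquad\text{and}\qquad \mu(k)\underset{k\to\infty}{\sim}\frac{L(k)}{k^2}.
\tag{$\mathrm H_\mu^{\mathrm{loc}}$}
\end{equation}
Let $X,X_1,X_2,\dots$ be i.i.d.\ with $\P(X=i)=\mu(i+1)$ for $i\geq-1$, so that $\E[X]=0$. Set $W_0=0$ and $W_j=X_1+\dots+X_j$. Choose $a_n$ and $b_n$ with
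\[
n\P(X\geq a_n)\longrightarrow1,\qquad b_n=n\E[X\one_{|X|\leq a_n}].
\]
The classical limit theorem for unconditioned sums (see \cite[Theorem 3.8.2]{Dur19} and its proof) states that
\begin{equation}\label{eq:clt}
\frac{W_n-b_n}{a_n}\xrightarrow[n\to\infty]{(d)}\mathcal C,
\end{equation}
where $\mathcal C$ is the totally asymmetric Cauchy variable with
\[
\ln\E[e^{-\lambda\mathcal C}]=\int_0^\infty\bigl(e^{-\lambda x}-1+\lambda x\one_{x\leq1}\bigr)\frac{\mathrm dx}{x^2}=\lambda\ln\lambda-(1-\gamma)\lambda,\qquad\lambda>0.
\]
Here $\gamma$ is Euler's constant. (The integral vanishes at $\lambda=0$ and has derivative $\ln\lambda+\gamma$.)

For $y\geq1$, put
\[
\ell(y)=\E[X\one_{X>y}]=-\E[X\one_{X\leq y}].
\]
This function is nonincreasing and takes values in $(0,1]$. By Karamata's theorem \cite[Propositions 1.5.8--1.5.10]{BGT89}, it is slowly varying, and as $y\to\infty$,
\begin{equation}\label{eq:karamata}
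\P(X>y)\sim\frac{L(y)}y,\qquad \E[X^2\one_{X\leq y}]\sim yL(y),\qquad L(y)=o(\ell(y)).
\end{equation}

\subsection{Main result}

Let $\Delta(\tau)$ be the largest number of children of a vertex of $\tau$. Using graph degrees instead would change $\Delta$ by at most $1$.

\begin{theorem}[{\cite[Theorem 1]{KR19}}]\label{thm:main}
Under \eqref{eq:H},
\[
\frac{|b_n|-\Delta(\T_n)}{a_n}\xrightarrow[n\to\infty]{(d)}\mathcal C
\qquad\text{and}\qquad
\frac1{|b_n|}\cdot\Loop(\T_n)\xrightarrow[n\to\infty]{(d)}\mathbb S_1,
\]
the second limit being in the Gromov--Hausdorff sense.
\end{theorem}

\begin{remark}
The first limit corrects two slips in the statement printed in the arXiv version of \cite{KR19}. There the numerator is $\Delta(\T_n)-|b_n|$. However, the proof given there identifies $\Delta(\T_n)$ with $-W_{n-1}$ up to a constant, and so yields the sign above, as in the subcritical case \cite[Section 4.1]{KV25}. Also, the Laplace exponent of the limit in \eqref{eq:clt} is given there as $\lambda\ln\lambda$. With this choice of $b_n$ there is an additional shift by $1-\gamma$, which also appears in \cite[Section 2]{BS26}.
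\end{remark}

As in \cite{KR19}, we first show that the degrees other than the largest are close in total variation to an i.i.d.\ sequence. This form of the one big jump principle is due to Armend\'ariz and Loulakis \cite{AL11}; see also \cite{BBY24}. We then show that every vertex of the looptree is near the largest loop. Both steps are carried out differently here.

For the first step, \cite{KR19} takes the asymptotics of $\P(W_n=-1)$ from \cite{Ber19}, where they are derived from Gnedenko's local limit theorem and Fuk--Nagaev inequalities. We do not need these asymptotics in advance. The degrees other than the largest have a density proportional to $\mu(-W_{n-1})$, on the event that $-W_{n-1}$ is indeed the largest degree. This density can be large only if $-W_{n-1}$ is small, which forces \emph{all} the steps of the walk to be small. That has exponentially small probability (Lemma \ref{lem:exp}), so the density is uniformly integrable. The total variation estimate and the local asymptotics follow together.

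For the second step, \cite{KR19} decomposes the tree along the excursions of the walk. It bounds the pieces using a functional limit theorem and a comparison with Slack's survival estimate \cite{Sla68}. We use Kolmogorov's maximal inequality and the following observation: a tree with $n$ vertices has no degree above $n$, and forbidding such degrees makes the branching process subcritical (Lemma \ref{lem:height}).

Several ingredients are borrowed. Integrating out the largest summand is the idea behind the estimator of Asmussen and Kroese \cite{AK06}, who controlled its second moment for a fixed number of summands. Exponential moments of truncated variables go back at least to Fuk and Nagaev \cite{FN71}, and are used for subcritical condensation in \cite[Section 19.6]{Jan12}. The bound on looptree distances by the height and the {\L}ukasiewicz path comes from \cite{CK14,KR20}, and is proved again below. Besides \eqref{eq:clt}, the only results we quote in the proof are the cycle lemma and textbook facts on regular variation.

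\section{Bienaym\'e--Galton--Watson trees}

\subsection{Plane trees and their coding}\label{sec:coding}

For a plane tree $\tau$, we write $|\tau|$ for its number of vertices, $\Ht(\tau)$ for its height, $k_u$ for the number of children of $u$, and $\prec$ for the depth-first (lexicographical) order. A vertex counts as its own ancestor and descendant. The unconditioned BGW tree $\T$ satisfies $\P(\T=\tau)=\prod_{u\in\tau}\mu(k_u)$ for finite $\tau$.

Let $\tau$ have vertices $u_1\prec\dots\prec u_n$, with $n\geq2$, and mark a vertex $v=u_j$. Read the other vertices cyclically, starting just after $v$, and set
\[
\mathbf x(\tau,v)=(k_{u_{j+1}}-1,\dots,k_{u_n}-1,\;k_{u_1}-1,\dots,k_{u_{j-1}}-1).
\]
Since $\sum_u(k_u-1)=-1$, the entries of $\mathbf x(\tau,v)$ add up to $-k_v$.

The cycle lemma \cite[Section 6.1]{Pit06} says that if $n$ integers, all at least $-1$, have sum $-1$, then exactly one of their $n$ cyclic shifts is the sequence $(k_{u_i}-1)_{1\leq i\leq n}$ of a plane tree, and this tree is unique. Applying it after appending the missing entry $k_v-1$, we see that \emph{$\mathbf x$ is a bijection from marked plane trees with $n$ vertices onto the vectors of $\{-1,0,1,\dots\}^{n-1}$ with nonpositive sum}.

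\subsection{A bound on the height}

\begin{lemma}\label{lem:height}
For all integers $n,h\geq1$, we have $\P(|\T|=n,\ \Ht(\T)\geq h)\leq e^{-h\ell(n)}$.
\end{lemma}

\begin{proof}
On this event, generation $h$ contains a vertex whose $h$ strict ancestors all have at most $n$ children. The expected number of such vertices in $\T$ is
\[
\Bigl(\sum_{k\leq n}k\mu(k)\Bigr)^h=\bigl(1-\E[(X+1)\one_{X\geq n}]\bigr)^h\leq(1-\ell(n))^h.\qedhere
\]
\end{proof}

\section{Estimates for Cauchy random walks}

From now on $n$ is large, and we abbreviate $m=|b_n|=n\ell(a_n)$.

\subsection{Typical behaviour}

By \eqref{eq:karamata}, we have $a_n\sim nL(a_n)=o(m)$. In particular $a_n\leq m\leq n$, so $m\geq n\ell(n)=n^{1-o(1)}$. Since $n\P(X>Ka_n)\to1/K$ for each $K>0$, it also follows that
\begin{equation}\label{eq:small}
\frac{nL(m)}m\sim n\P(X>m)\longrightarrow0.
\end{equation}
Moreover,
\begin{equation}\label{eq:m}
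n\ell(m)\sim m,
\end{equation}
because the Cauchy--Schwarz inequality gives
\[
0\leq m-n\ell(m)=n\E[X\one_{a_n<X\leq m}]\leq\sqrt{n\P(X>a_n)\cdot n\E[X^2\one_{X\leq m}]}\sim\sqrt{nmL(m)}=o(m).
\]

We shall use three functions of the vector $\mathbf X_n=(X_1,\dots,X_{n-1})$:
\[
D_n=-W_{n-1},\qquad M_n=\max_{1\leq i<n}X_i,\qquad \Omega_n=\max_{0\leq i\leq j<n}(W_j-W_i).
\]
Note that $M_n\leq\Omega_n$.

\begin{lemma}\label{lem:typical}
The variables $(m-D_n)/a_n$ converge in distribution to $\mathcal C$. Furthermore, $D_n/m\to1$ and $\Omega_n/m\to0$ in probability.
\end{lemma}

\begin{proof}
Since $m-D_n=W_n-b_n-X_n$ and $a_n=o(m)$, the first two claims follow from \eqref{eq:clt}. For the third, note that the variables $X_i\one_{X_i\leq m}$ have negative mean. So if $M_n\leq m$ and their first $n-1$ centered partial sums lie in $[-\varepsilon m,\varepsilon m]$, then $\Omega_n\leq2\varepsilon m$. Kolmogorov's maximal inequality gives
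\[
\P(\Omega_n>2\varepsilon m)\leq n\P(X>m)+\frac{n\E[X^2\one_{X\leq m}]}{\varepsilon^2m^2},
\]
which tends to $0$ by \eqref{eq:karamata} and \eqref{eq:small}.
\end{proof}

\subsection{An exponential bound}

The next estimate replaces the local large deviation theorem.

\begin{lemma}\label{lem:exp}
There is $c>0$ such that, for all large $n$ and all $y\in[1,m]$,
\[
\P(M_n<D_n\leq y)\leq e^{1-cm/y}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:karamata}, there is $y_0\geq1$ with $\E[X^2\one_{X\leq y}]\leq y\ell(y)/2$ for all $y\geq y_0$. Suppose first that $y_0\leq y\leq m$. Since $e^s\leq1+s+s^2$ for $s\leq1$, and $\ell$ is nonincreasing,
\[
\E[e^{X/y}\one_{X\leq y}]\leq1-\frac{\ell(y)}y+\frac{\ell(y)}{2y}\leq e^{-\ell(m)/(2y)}.
\]
If $M_n<D_n\leq y$, then $X_1,\dots,X_{n-1}\leq y$ and $e^{1+W_{n-1}/y}\geq1$. Hence
\[
\P(M_n<D_n\leq y)\leq e\,\E[e^{X/y}\one_{X\leq y}]^{n-1}\leq e^{1-(n-1)\ell(m)/(2y)}\leq e^{1-m/(3y)},
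\]
where the last inequality holds for large $n$ by \eqref{eq:m}. For $1\leq y<y_0$, the probability is at most its value at $y_0$. Thus $c=1/(3y_0)$ works in both cases.
\end{proof}

\section{The conditioned tree}

\subsection{Removing the largest degree}

Let $v^*(\tau)$ be the first vertex of $\tau$, in depth-first order, with $\Delta(\tau)$ children. Write $\mathbf x^*(\tau)=\mathbf x(\tau,v^*(\tau))$.

\begin{proposition}\label{prop:tv}
As $n\to\infty$,
\[
\P(|\T|=n)\sim\mu(\lfloor m\rfloor)\qquad\text{and}\qquad d_{\mathrm{TV}}\bigl(\mathbf x^*(\T_n),\mathbf X_n\bigr)\longrightarrow0.
\]
\end{proposition}

In particular, $\T_n$ is well defined for all large $n$.

\begin{proof}
Let $A_n$ be the event that $\mathbf X_n=\mathbf x^*(\tau)$ for some tree $\tau$ with $n$ vertices. When $D_n\geq0$, the vector $\mathbf X_n$ codes a marked tree by Section \ref{sec:coding}. The marked vertex has $D_n$ children, and the others have $X_1+1,\dots,X_{n-1}+1$ children. Therefore
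\begin{equation}\label{eq:A}
\{M_n+1<D_n\}\subset A_n\subset\{M_n<D_n,\ D_n\geq1\}.
\end{equation}
Set
\[
R_n=\frac{\mu(D_n)}{\mu(\lfloor m\rfloor)}\quad\text{on }A_n,\qquad R_n=0\quad\text{otherwise}.
\]
If $|\tau|=n$, then $\P(\T=\tau)=\mu(\Delta(\tau))\,\P(\mathbf X_n=\mathbf x^*(\tau))$. Since $\mathbf x^*$ is injective, summing over $\tau$ gives, for every set $B\subset\mathbb Z^{n-1}$,
\[
\P\bigl(|\T|=n,\ \mathbf x^*(\T)\in B\bigr)=\mu(\lfloor m\rfloor)\,\E[R_n\one_{\mathbf X_n\in B}].
\]
Thus $\P(|\T|=n)=\mu(\lfloor m\rfloor)\E[R_n]$, and the law of $\mathbf x^*(\T_n)$ has density $R_n/\E[R_n]$ with respect to that of $\mathbf X_n$. Both claims will follow if $R_n\to1$ in $L^1$.

By Lemma \ref{lem:typical} and \eqref{eq:A}, we have $\P(A_n)\to1$ and $D_n/m\to1$ in probability. Regular variation of $\mu$ is locally uniform \cite[Theorem 1.5.2]{BGT89}, so $R_n\to1$ in probability. It remains to show that $R_n$ is bounded in $L^2$.

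There is a constant $C$ such that, for all large $n$ and all $k\geq1$,
\[
\frac{\mu(k)}{\mu(\lfloor m\rfloor)}\leq C\Bigl(1+\frac{m^3}{k^3}\Bigr).
\]
For $k$ beyond a fixed threshold, this is Potter's bound \cite[Theorem 1.5.6]{BGT89}. For the finitely many remaining $k$, it holds because $\mu(\lfloor m\rfloor)\geq m^{-3}$. Consequently $R_n\leq C(1+Z_n^3)$, where $Z_n=m/D_n$ on $A_n$ and $Z_n=0$ otherwise. By \eqref{eq:A} and Lemma \ref{lem:exp},
\[
\P(Z_n\geq t)\leq\P(M_n<D_n\leq m/t)\leq e^{1-ct},\qquad1\leq t\leq m.
\]
As $Z_n\leq m$, this bounds $\E[Z_n^6]$ uniformly in $n$, and hence also $\E[R_n^2]$.
\end{proof}

\subsection{Application: the maximal degree and the looptree}

We need one deterministic estimate. Let $\Omega(\tau,v)\geq0$ be the largest sum of a block of consecutive entries of $\mathbf x(\tau,v)$, the empty block being allowed.

\begin{lemma}\label{lem:loop}
Let $v$ be a vertex of a finite plane tree $\tau$ with $k_v\geq2$. Its loop $\Gamma$ is a cycle of length $k_v+1$, isometrically embedded in $\Loop(\tau)$. Every vertex of $\Loop(\tau)$ is within distance $2\Ht(\tau)+3\Omega(\tau,v)+1$ of $\Gamma$.
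\end{lemma}

\begin{proof}
Write $H=\Ht(\tau)$ and $\Omega=\Omega(\tau,v)$, and let $d$ be the distance in $\Loop(\tau)$. Send all descendants of the child $vi$ to $vi$, for each $i$, and all other vertices to $v$. This map fixes $\Gamma$ and collapses every other loop to a point. Hence no path between two vertices of $\Gamma$ is shorter than their distance along $\Gamma$.

A vertex $w$ is joined to its $i$-th child $wi$ by a path through its last child, so
\[
d(w,wi)\leq1+k_w-i=1+\sum_{w\preceq z\prec wi}(k_z-1).
\]
The equality holds because each of the subtrees rooted at $w1,\dots,w(i-1)$ contributes $-1$ to the sum. Adding these bounds along an ancestral line gives, whenever $w$ is an ancestor of $u$,
\[
d(w,u)\leq H+\sum_{w\preceq z\prec u}(k_z-1).
\]
If $v$ is not among the indices $z$, the terms of this sum form a block of $\mathbf x(\tau,v)$, and so
\begin{equation}\label{eq:line}
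d(w,u)\leq H+\Omega.
\end{equation}
This is the case when $u=v$. It is also the case when $w$ is not an ancestor of $v$, since every index $z$ is a descendant of $w$.

Now take any vertex $u$. If it is an ancestor of $v$, then $d(u,v)\leq H+\Omega$ by \eqref{eq:line}. Otherwise, let $p$ be the last common ancestor of $u$ and $v$, and let $w$ be the child of $p$ that is an ancestor of $u$. Then $d(u,w)\leq H+\Omega$ by \eqref{eq:line}. If $p=v$, then $w\in\Gamma$ and we are done. If $p\neq v$, then $k_p-1$ is an entry of $\mathbf x(\tau,v)$, so $d(w,p)\leq k_p\leq\Omega+1$. Finally, $d(p,v)\leq H+\Omega$ by \eqref{eq:line}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Delta_n^*=\Delta(\T_n)$ and $\Omega_n^*=\Omega(\T_n,v^*(\T_n))$. The pair $(\Delta_n^*,\Omega_n^*)$ is the same function of $\mathbf x^*(\T_n)$ as $(D_n,\Omega_n)$ is of $\mathbf X_n$. Proposition \ref{prop:tv} and Lemma \ref{lem:typical} therefore give the first convergence of the theorem. They also give $\Delta_n^*/m\to1$ and $\Omega_n^*/m\to0$ in probability.

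By Proposition \ref{prop:tv}, $\P(|\T|=n)\geq n^{-3}$ for large $n$. Since $\ell$ is slowly varying, Lemma \ref{lem:height} yields
\[
\P\bigl(\Ht(\T_n)\geq\sqrt n\bigr)\leq n^3e^{-\sqrt n\,\ell(n)}\longrightarrow0.
\]
As $m=n^{1-o(1)}$, it follows that $\Ht(\T_n)/m\to0$ in probability.

A cycle graph of length $k$ is within Gromov--Hausdorff distance $1$ of $k\cdot\mathbb S_1$, and $s\cdot\mathbb S_1$ is within distance $|s-1|$ of $\mathbb S_1$. So on the event $\{\Delta_n^*\geq2\}$, whose probability tends to $1$, Lemma \ref{lem:loop} shows that
\[
d_{\mathrm{GH}}\Bigl(\frac1m\cdot\Loop(\T_n),\,\mathbb S_1\Bigr)\leq\frac{2\Ht(\T_n)+3\Omega_n^*+2}m+\Bigl|\frac{\Delta_n^*+1}m-1\Bigr|.
\]
The right-hand side tends to $0$ in probability, which proves the second convergence.
\end{proof}

\begin{remark}
The cycle lemma gives $\P(W_n=-1)=n\P(|\T|=n)$. Proposition \ref{prop:tv} therefore also proves $\P(W_n=-1)\sim nL(|b_n|)/b_n^2$, which is the case of Berger's theorem used in \cite{KR19}.
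\end{remark}

\end{document}
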